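\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbR}{\mathbb R}
\newcommand{\E}{\epsilon}
\newcommand{\T}{\tau}
\newcommand{\Ent}{\mathcal S}

\title{A Short Proof of Multipodal Structure in Star Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider large dense graphs with prescribed densities of edges and of
$k$-stars. Kenyon, Radin, Ren and Sadun showed that every
entropy-maximizing graphon for these constraints is multipodal, that is,
a step function. We give a short proof, valid for each $k\ge2$ and at
every point of the phase space, boundary included. It replaces the star
constraint by its tangent hyperplane, and it needs no regularity theory
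for the maximizer and no description of the phase space. A second short
argument shows that the number of clusters never exceeds $11$, whatever
the value of $k$.
\end{abstract}

\section{Introduction}
\label{SEC:Intro}

This paper concerns large dense graphs in which two densities are
prescribed: that of edges, and that of $k$-stars for one fixed $k\ge2$.
Through the large deviation principle of Chatterjee and Varadhan
\cite{CV} and the work of Radin and Sadun \cite{RS1,RS2}, the typical
structure of such graphs is governed by the graphons of largest entropy
with the given densities. Simulations of the edge/triangle model
\cite{RRS} suggested that constrained entropy maximizers are
\emph{multipodal}: the vertices fall into finitely many clusters, and
the probability of an edge depends only on the clusters of its
endpoints. Kenyon, Radin, Ren and Sadun proved this for $k$-star models
\cite[Theorem 3.4]{KRRS1}, and added that the number of clusters is
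bounded for each $k$ \cite[Theorem 3.6]{KRRS1}. We reprove both
statements.

The proof in \cite{KRRS1} has several stages. An integro-differential
flow shows that a maximizer is monotone, and hence continuous almost
everywhere. Local perturbation estimates then keep its values away from
$0$ and $1$, and the inverse function theorem yields an Euler-Lagrange
equation. That equation makes the degrees roots of an analytic function.
The boundary of the phase space is treated separately, through a
classification of the graphons with the most $k$-stars (completed there
for $k\le30$, although the steps needed for multipodality apply to all
$k$). Finally the uniform bound comes from a compactness argument. It
gives no explicit number, and it is delicate near the upper boundary,
where the Lagrange multipliers diverge \cite{RS3}.

Of these stages we keep only the step with the analytic function.
Because the star density is convex, a maximizer also solves a problem
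with two \emph{linear} constraints. One supporting plane in $\bbR^3$ then
shows that it is either a logistic or a threshold function of the
degrees. The logistic case is finished as in \cite{KRRS1}. In the
threshold case we change the sizes of some vertex classes and use
convexity again. This proves multipodality without any perturbation
estimates. Changing the sizes of the classes in the logistic case as
well gives a bound on their number which is explicit and independent of
$k$. As far as we know such a bound is new.

We have not found a different proof of the full theorem in later work.
The account for $k=2$ in \cite[Section 2]{RS3} starts from the
Euler-Lagrange equation and refers to \cite{KRRS1} for details. Reiher
and Wagner \cite{RW} determined the upper boundary of the phase space
for all $k$, extending the case $k=2$ of Ahlswede and Katona \cite{AK}.
The preprint \cite{ARW} treats general subgraph constraints by
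differential geometry, under regularity hypotheses and for almost all
non-extremal values of the densities. None of these results is used
below.

Our tools are classical. The logistic form of a graphon with given
degrees appears in \cite{CDS}. Varying the weights of vertices goes back
at least to Motzkin and Straus \cite{MS}, and is applied to star models
in \cite{KRRS1,KRRS2,RS3}. The idea that convexity limits the number of
steps of a threshold graphon is present in \cite[Section 4.1]{KRRS1} and
in \cite{RW}. The counting of zeros in Lemma \ref{kernel} is a standard
device in the theory of total positivity \cite{Ka}.

\section{Notation and background}
\label{SEC:notation}

Fix an integer $k\ge2$. A \emph{graphon} is a symmetric measurable
function $h:[0,1]^2\to[0,1]$; see \cite{Lov}. Integrals are over $[0,1]$
or $[0,1]^2$, and null sets are ignored. The degree function of $h$ is
$d_h(x)=\int h(x,y)\,dy$. Its edge density, $k$-star density and entropy
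are
\begin{equation}
t_1(h)=\int d_h,\qquad t_k(h)=\int d_h^{\,k},\qquad
\Ent(h)=\frac12\iint S(h),
\end{equation}
where $S(p)=-p\log p-(1-p)\log(1-p)$ is strictly concave on $[0,1]$.

The \emph{phase space} is the set of all pairs $(t_1(h),t_k(h))$. An
\emph{optimizer} at a point $(\E,\T)$ of the phase space is a graphon
maximizing $\Ent$ subject to $t_1=\E$ and $t_k=\T$. Optimizers exist,
and their entropy is the exponential growth rate, on the scale $n^2$, of
the number of $n$-vertex graphs with densities near $(\E,\T)$
\cite{RS1,RS2}. This is the reason for studying them, but it plays no
part in the proofs.

A graphon is \emph{$M$-podal} if $[0,1]$ has a partition into $M$
measurable sets, the \emph{clusters}, such that the graphon is constant
on the product of any two clusters. By a \emph{value} of a measurable
function $a:[0,1]\to\bbR$ we always mean an essential value: a number
$u$ such that $\{|a-u|<\delta\}$ has positive measure for all
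$\delta>0$. Thus a function with $M<\infty$ values partitions $[0,1]$
into $M$ level sets of positive measure.

Finally we describe how to \emph{reweight} the vertices. Let $f$ be
bounded with $\int f=0$, and let $\rho=1+\lambda f$ with $|\lambda|$ so
small that $\rho\ge1/2$. Let $\psi$ be the inverse of the map
$x\mapsto\int_0^x\rho$, and put $h^\rho(x,y)=h(\psi(x),\psi(y))$. This
is again a graphon. Since $\psi$ carries Lebesgue measure to
$\rho(x)\,dx$,
\begin{equation}\label{reweight}
\begin{gathered}
t_1(h^\rho)=\iint h\,\rho(x)\rho(y),\qquad
\Ent(h^\rho)=\frac12\iint S(h)\,\rho(x)\rho(y),\\
t_k(h^\rho)=\int\Big(\int h(x,y)\rho(y)\,dy\Big)^k\rho(x)\,dx.
\end{gathered}
\end{equation}

\section{Multipodal Structure}
\label{SEC:multi}

Throughout this section $g$ is an optimizer at an arbitrary point
$(\E,\T)$ of the phase space, and $d=d_g$.

\subsection{Linearization}

The idea is as follows. Extra stars can always be traded for entropy, so
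the constraint $t_k=\T$ may be weakened to $t_k\ge\T$. As $t_k$ is
convex, the weakened constraint holds on the whole tangent hyperplane at
$g$. On that hyperplane we are maximizing a concave function under
linear constraints, which can be done explicitly.

\begin{lemma}\label{relax}
If $h$ is a graphon with $t_1(h)=\E$ and $t_k(h)\ge\T$, then
$\Ent(h)\le\Ent(g)$. The inequality is strict if $t_k(h)>\T$.
\end{lemma}

\begin{proof}
If $t_k(h)=\T$ this is the definition of an optimizer, so let
$t_k(h)>\T$. Jensen's inequality gives $\T\ge\E^k$, so $h$ is not
constant, and therefore $\Ent(h)<S(\E)/2$. The graphons
$h_r=(1-r)h+r\E$ all have edge density $\E$, and by continuity
$t_k(h_r)=\T$ for some $r\in(0,1]$. For this $r$, concavity gives
\[
\Ent(g)\ge\Ent(h_r)\ge(1-r)\Ent(h)+rS(\E)/2>\Ent(h).\qedhere
\]
\end{proof}

\begin{proposition}\label{form}
There are real numbers $\alpha,\beta$ such that, with
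$a(x)=\alpha+\beta k\,d(x)^{k-1}$, one of the following holds.
\begin{itemize}
\item[\rm(L)] $g(x,y)=\sigma(a(x)+a(y))$, where $\sigma(s)=1/(1+e^{-s})$.
\item[\rm(T)] $g=1$ where $a(x)+a(y)>0$, $g=0$ where $a(x)+a(y)<0$, and
$g$ is constant on the set where $a(x)+a(y)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Define
\begin{equation}
w(x,y)=\frac k2\big(d(x)^{k-1}+d(y)^{k-1}\big),\qquad
\ell(h)=\iint wh-(k-1)\int d^k.
\end{equation}
A convex function lies above its tangent lines, so
\begin{equation}\label{tangent}
v^k\ge ku^{k-1}v-(k-1)u^k\qquad(u,v\ge0).
\end{equation}
Taking $u=d(x)$, $v=d_h(x)$ and integrating, we get $t_k(h)\ge\ell(h)$,
with equality for $h=g$. Hence by Lemma \ref{relax},
\begin{equation}\label{linear}
\Ent(h)\le\Ent(g)\quad\text{whenever }t_1(h)=\E\text{ and }\ell(h)=\T.
\end{equation}

Since $t_1$ and $\ell$ are affine and $\Ent$ is concave, the set
\[
C=\{(t_1(h),\ell(h),s)\ :\ h\text{ a graphon},\ s\le\Ent(h)\}\subset\bbR^3
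\]
is convex. By \eqref{linear} the point $(\E,\T,\Ent(g))$ lies on its
boundary, so $C$ has a supporting plane there. That is, for some
$(\alpha,\beta,\theta)\ne0$, the graphon $g$ maximizes
\begin{equation}\label{lagr}
\alpha t_1(h)+\beta\ell(h)+\theta\Ent(h)
=\frac12\iint\big[\theta S(h)+(a(x)+a(y))h\big]-\beta(k-1)\int d^k
\end{equation}
over \emph{all} graphons $h$. Here $\theta\ge0$, because $C$ is
unbounded below in the last coordinate. The integrand in \eqref{lagr}
can be maximized separately at each point, so for almost every $(x,y)$
the number $g(x,y)$ maximizes $\theta S(p)+(a(x)+a(y))p$ over
$p\in[0,1]$.

If $\theta>0$ we rescale so that $\theta=1$. The function $S(p)+sp$ has
its only maximum at $p=\sigma(s)$, which gives (L).

If $\theta=0$ we get the first two assertions of (T). Suppose that the
set $Z=\{(x,y):a(x)+a(y)=0\}$ has positive measure. Then $\beta\ne0$,
since $(\alpha,\beta)\neq0$, and so $w$ is constant on $Z$. Replacing
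$g$ on $Z$ by its average over $Z$ therefore changes neither $t_1$ nor
$\ell$. By \eqref{linear} it cannot raise the entropy, and the strict
concavity of $S$ forces $g$ to be constant on $Z$.
\end{proof}

\subsection{$M$-podality}

We can now prove the main theorem of \cite{KRRS1}.

\begin{theorem}\label{main}
For every $k\ge2$ and every point of the phase space, each optimizer is
$M$-podal for some $M<\infty$.
\end{theorem}

\begin{proof}
By Proposition \ref{form}, $g(x,y)$ is a function of $a(x)+a(y)$, so it
is enough to show that $a$ has finitely many values.

\medskip\noindent\emph{Case} (L). This step is taken from \cite{KRRS1}.
Integrating (L) over $y$ shows that almost every $d(x)$ is a zero of
\begin{equation}
F(z)=z-\int\sigma\big(\alpha+\beta kz^{k-1}+a(y)\big)\,dy.
\end{equation}
Since $\sigma$ is holomorphic in the strip $|\operatorname{Im}s|<\pi$
and $a$ is real and bounded, $F$ is real analytic on $\bbR$. As
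$F(0)<0$, it has finitely many zeros in $[0,1]$. So $d$, and with it
$a$, has finitely many values.

\medskip\noindent\emph{Case} (T). We show that $a$ has at most five
positive values. If it has six, there are disjoint intervals
$J_1,J_2,J_3\subset(0,\infty)$, each containing two of them in its
interior. Then $a$, and hence $d$, is nonconstant on each of the sets
$A_j=a^{-1}(J_j)$. Let $f_j$ be equal to $d$ minus its average over
$A_j$ on $A_j$, and to zero elsewhere. Thus $\int f_j=0$. Write
$Gf(y)=\int g(x,y)f(x)\,dx$.

If $-a(y)\notin J_j$ then $g(\cdot,y)$ is constant on $A_j$, and so
$Gf_j(y)=0$. Hence the functions $Gf_1,Gf_2,Gf_3$ have disjoint
supports, and they all vanish where $a>0$. None of them is zero, because
$\int Gf_j=\int f_jd=\int f_j^2>0$. They are therefore linearly
independent.

Choose a nontrivial linear combination $f$ of $f_1,f_2,f_3$ satisfying
the two linear conditions
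\begin{equation}\label{two}
\int fd=0,\qquad \iint S(g(x,y))f(x)\,dx\,dy=0.
\end{equation}
Then $Gf\ne0$. Reweight $g$ by $\rho=1+\lambda f$, and expand
$t_1(g^\rho)$ and $\Ent(g^\rho)$ in $\lambda$ using \eqref{reweight}.
The linear terms vanish by \eqref{two}. The quadratic terms vanish
because $\int f=0$ and $g$ is constant on $\{a>0\}\times\{a>0\}$. So
$t_1(g^\rho)=\E$ and $\Ent(g^\rho)=\Ent(g)$. On the other hand $Gf=0$
wherever $f\ne0$, so
\begin{equation}
t_k(g^\rho)=\int(d+\lambda Gf)^k(1+\lambda f)
=\int(d+\lambda Gf)^k+\lambda\int d^kf.
\end{equation}
For small $|\lambda|$ we have $d+\lambda Gf=G\rho\ge0$, so this is a
strictly convex function of $\lambda$. It equals $\T$ at $\lambda=0$,
and thus exceeds $\T$ for some small $\lambda$. This contradicts Lemma
\ref{relax}.

The same argument, with intervals in $(-\infty,0)$ and the set $\{a<0\}$
in place of $\{a>0\}$, shows that $a$ has at most five negative values.
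Counting $0$, it has at most $11$ values.
\end{proof}

\subsection{A uniform bound}

In case (T) the proof has already bounded the number of clusters.
Reweighting does the same in case (L), and gives an explicit form of
\cite[Theorem 3.6]{KRRS1}.

\begin{theorem}\label{uniform}
For every $k\ge2$ and every point of the phase space, each optimizer is
$M$-podal with $M\le11$. In case {\rm(L)} one can take $M\le5$.
\end{theorem}

The reason is a count of dimensions. The expression \eqref{lagr} is
quadratic in the sizes of the clusters, with a kernel given by
\begin{equation}\label{K}
K(s)=\max_{0\le p\le1}\,[S(p)+sp]=\log(1+e^s).
\end{equation}
Six clusters provide three directions in which the quadratic part is
positive, and two constraints can exclude only two of them.

\begin{lemma}\label{kernel}
Let $u_1<\dots<u_6$ be real numbers. The quadratic form
$Q(c)=\sum_{i,j}c_ic_jK(u_i+u_j)$ is positive definite on some
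$3$-dimensional subspace of $H=\{c\in\bbR^6:\sum c_i=0\}$.
\end{lemma}

\begin{proof}
We first check that $Q$ is nondegenerate on $H$. If $c\in H$ is
$Q$-orthogonal to $H$, then $P(u)=\sum_jc_jK(u+u_j)$ takes the same
value at $u_1,\dots,u_6$, and by Rolle's theorem $P'$ has five distinct
zeros. Since $\sum c_j=0$,
\[
P'(u)=-\sum_{j=1}^6\frac{c_j}{1+e^{u_j}z},\qquad z=e^u.
\]
This rational function of $z$ has a numerator of degree at most $5$, and
it vanishes at five positive points and at $z=0$. So it is identically
zero. The six terms have distinct poles, so $c=0$.

The set of increasing $6$-tuples is connected, so the signature of $Q$
on $H$ is the same for all of them. To compute it, take $u_i=R(i-7/2)$
and let $R\to\infty$. Then $K(Rs)/R\to s_+=\max(s,0)$. In the basis
$e_{i+1}-e_i$ ($1\le i\le5$) of $H$, the $(i,j)$ entry of $Q/R$ tends to
\[
(i+j-5)_+-2(i+j-6)_++(i+j-7)_+=
\begin{cases}1&i+j=6,\\0&\text{otherwise.}\end{cases}
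\]
This matrix has eigenvalues $1,1,1,-1,-1$, so $Q$ has three positive
eigenvalues on $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Only case (L) remains. We know that $a$ has finitely many values.
Suppose that six of them are $u_1<\dots<u_6$, with level sets
$A_1,\dots,A_6$. For $c\in H$ put $f=\sum_ic_i\mathbf 1_{A_i}/|A_i|$ and
$\rho=1+\lambda f$, and define
\begin{equation}
\ell_\rho(h)=\iint wh\,\rho(x)\rho(y)-(k-1)\int d^k\rho.
\end{equation}
Inequality \eqref{tangent}, with $u=d(x)$ and
$v=\int h(x,y)\rho(y)\,dy$, gives $t_k(h^\rho)\ge\ell_\rho(h)$ for every
graphon $h$.

Both $t_1(g^\rho)$ and $\ell_\rho(g)$ are polynomials in $\lambda$, and
their coefficients of $\lambda$ are linear in $c$. By Lemma \ref{kernel}
we can choose $c$ so that these two coefficients vanish and $Q(c)>0$.
Then $t_1(g^\rho)=\E+O(\lambda^2)$ and $\ell_\rho(g)=\T+O(\lambda^2)$.

We remove these errors by passing to $h=g+\xi+\eta w$, with real numbers
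$\xi,\eta$ chosen so that
\begin{equation}\label{restore}
t_1(h^\rho)=\E,\qquad\ell_\rho(h)=\T.
\end{equation}
This is a linear system for $(\xi,\eta)$, whose matrix is the Gram
matrix of the functions $1$ and $w$ with respect to the weight
$\rho(x)\rho(y)$. It is invertible at $\lambda=0$ because $w$ is not
constant. So for small $\lambda$ there is a solution with
$\xi,\eta=O(\lambda^2)$. By (L), $g$ is bounded away from $0$ and $1$,
so $h$ is a graphon for small $\lambda$.

At each point $g(x,y)$ attains the maximum in \eqref{K} for
$s=a(x)+a(y)$, and $h-g=O(\lambda^2)$. Therefore
$S(h)+(a(x)+a(y))h=K(a(x)+a(y))+O(\lambda^4)$ uniformly. Using
\eqref{restore} and expanding as in \eqref{lagr}, we obtain
\begin{align*}
\Ent(h^\rho)+\alpha\E+\beta\T
&=\frac12\iint K(a(x)+a(y))\,\rho(x)\rho(y)-\beta(k-1)\int d^k\rho
+O(\lambda^4)\\
&=\Ent(g)+\alpha\E+\beta\T+b\lambda+\tfrac12Q(c)\lambda^2+O(\lambda^4)
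\end{align*}
for some constant $b$. For small $\lambda\ne0$ with $b\lambda\ge0$ this
gives $\Ent(h^\rho)>\Ent(g)$. But $t_1(h^\rho)=\E$ and
$t_k(h^\rho)\ge\ell_\rho(h)=\T$, contradicting Lemma \ref{relax}.
\end{proof}

\section{Conclusion}
\label{SEC:concl}

We used only that $u^k$ is a polynomial which is strictly convex on
$[0,1]$. If $\phi$ is any such polynomial, both theorems hold with
$\int\phi(d_h)$ in place of $t_k(h)$: one writes $\phi'(u)$ for
$ku^{k-1}$ and $u\phi'(u)-\phi(u)$ for $(k-1)u^k$ throughout. This
covers the positive linear combinations of star densities which arise in
\cite{KRRS2}.

The number $11$ was chosen to keep case (T) short, and we do not expect
it to be sharp. According to \cite[Lemma 3.5]{KRRS1}, which we have not
used, case (L) holds throughout the interior of the phase space, so that
five clusters suffice there. For $k=2$ the simulations in \cite{KRRS1}
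find only two, and this has been proven in parts of the phase space
\cite{KRRS2,RS3}.

\medskip
\noindent{\bf Question.} Is every optimizer of a $k$-star model bipodal?
\medskip

An answer will probably need more about $u^k$ than its convexity. Reiher
and Wagner \cite[Example 2.2]{RW} give a convex function of the degree
whose integral, at fixed edge density, is larger for a $3$-podal graphon
than for either a clique or the complement of a clique.

\end{document}
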